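\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\spn}{span}

\title[Hypercyclic algebras in the unimodular case]{A short proof of the existence of hypercyclic algebras for symbols of modulus one at the origin}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47A16, 46E10}
\keywords{Hypercyclic algebras, convolution operators, algebrability}

\begin{document}

\begin{abstract}
Let $\Phi$ be entire of exponential type with $|\Phi(0)|=1$. We give a short, elementary proof that $\Phi(D)$ has a hypercyclic algebra if and only if $\Phi$ is not a multiple of an exponential. This contains every case of a theorem of B\`es, Ernst and Prieto. The construction uses only the Taylor expansion of $\log\Phi$ at the origin, and it also yields dense hypercyclic algebras with infinitely many free generators.
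\end{abstract}
\maketitle

\section{Introduction}

A vector is \emph{hypercyclic} for an operator $T$ if its orbit under $T$ is dense. If $T$ acts on a topological algebra, a \emph{hypercyclic algebra} for $T$ is a non-zero subalgebra, not required to contain a unit, whose non-zero elements are all hypercyclic.

We work in the algebra $H(\C)$ of entire functions, with the topology of locally uniform convergence. Its convolution operators are the operators $\Phi(D)$, where $Df=f'$ and the symbol $\Phi$ is entire of exponential type. By a theorem of Godefroy and Shapiro~\cite{GS}, they have hypercyclic vectors as soon as $\Phi$ is non-constant. They need not have hypercyclic algebras. Translations have none, as Aron, Conejero, Peris and Seoane-Sep\'ulveda~\cite{ACPS} observed, while $D$ has one by the work of Shkarin~\cite{S} and of Bayart and Matheron~\cite{BM}.

\begin{question}\label{Q}
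How can the existence of a hypercyclic algebra for $\Phi(D)$ be read from the symbol $\Phi$?
\end{question}

B\`es, Conejero and Papathanasiou~\cite{BCP18} brought eigenvectors to bear on this question, and Bayart developed their method into the following result. By a \emph{multiple of an exponential} we mean a function $ce^{az}$ with $a,c\in\C$.

\begin{theorem}[Bayart {\cite[Theorem 1.1]{B}}]\label{T:B}
Let $\Phi$ be non-constant and of exponential type. If $|\Phi(0)|<1$, then $\Phi(D)$ has a hypercyclic algebra exactly when $\Phi$ is not a multiple of an exponential. If $|\Phi(0)|=1$, it has one when $\Phi$ has order less than $1/2$, and also when $\Phi$ has subexponential growth and $\Phi'(0)\ne0$.
\end{theorem}

B\`es, Ernst and Prieto went considerably further in the unimodular case. Their main theorem is the following.

\begin{theorem}[B\`es, Ernst and Prieto {\cite[Theorem 1.2]{BEP}}]\label{T:BEP}
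Let $\Phi$ be non-constant and of exponential type, and let $\Phi(0)=1$.
\begin{enumerate}
\item[(a)] When $\Phi$ has subexponential growth, $\Phi(D)$ has a hypercyclic algebra.
\item[(b)] When $\Phi$ does not have subexponential growth, the operator $\Phi(D)$
\begin{enumerate}
\item[1.] has no hypercyclic algebra if $\Phi$ is zero-free;
\item[2.] has one if $\Phi(z)=e^{az}(1+a_1z+\dots+a_rz^r)$, where $a\neq0$, the polynomial factor is non-constant, and either $a_1/a\notin\R$ or $2a_2\ne a_1^2$;
\item[3.] has one if $\Phi$ has infinitely many zeros $z_n$ and Hadamard factorization $e^{az}\prod_n E_p(z/z_n)$, where $\sum_n z_n^{-2}\ne0$ and either {\rm(i)} $\sum_n|z_n|^{-1}<\infty$, or {\rm(ii)} $\sum_n|z_n|^{-1}=\infty$ and $a\ne0$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The proof in \cite{BEP} distributes these cases among three criteria \cite[Theorems 1.3, 1.6 and 4.2]{BEP}, each with its own proof. The second one combines an infinite iteration along a ray with Bayart's construction from large eigenvalues. Applying the criteria takes computations with canonical products and theorems on the unboundedness of entire functions on half-lines and half-planes. Later, Bayart, Costa J\'unior and Papathanasiou~\cite{BCP21} gave a more flexible eigenvalue criterion, aimed at the case $|\Phi(0)|>1$. Among other things they settled all symbols $p(z)e^z$ with $p$ a non-constant polynomial.

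Our aim is to prove Theorem~\ref{T:BEP} with a single construction, in which neither the growth nor the zeros of $\Phi$ play a role. The side conditions then disappear, and we obtain the full answer to Question~\ref{Q} in the unimodular case. To our knowledge, only sufficient conditions were previously available in that case.

\begin{theorem}\label{T:main}
Let $\Phi$ be entire of exponential type with $|\Phi(0)|=1$. Then $\Phi(D)$ has a hypercyclic algebra if and only if $\Phi$ is not a multiple of an exponential. In that case the generic $f\in H(\C)$ generates such an algebra.
\end{theorem}

\begin{example}
The symbol $\Phi(z)=\cos z\cosh z$ has order one and positive type, and its zeros satisfy $\sum_n z_n^{-2}=0$. So Theorem~\ref{T:BEP} does not apply to it, but Theorem~\ref{T:main} provides a hypercyclic algebra.
\end{example}

\begin{remark}
Our test functions, and the use of strict convexity of $\log|\Phi|$ to remove cross terms, are Bayart's \cite[Section 2]{B}. The closest earlier argument is the proof of \cite[Theorem 1.3]{BEP}, from which we take the idea of starting the segment of convexity at the origin. That theorem assumes that $(\log\Phi)''(0)\neq0$ and that $\{|\Phi|<1\}$ contains arbitrarily long progressions $v,2v,\dots,mv$.

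What we add is that neither assumption is needed, and this is why the other two criteria of \cite{BEP} can be dropped. The progressions always exist close to the origin, on a ray along which $|\Phi|$ initially decreases. (Such rays appear in \cite[Lemma 3.2]{B} and \cite[Remark 1.7]{BEP}.) The quadratic term of $\log\Phi$ can be replaced by its first non-zero term of degree $k\ge2$. Indeed, the $k$ directions in which this term is positive add up to zero, so the linear term cannot have negative real part in all of them.
\end{remark}

Dense hypercyclic algebras with infinitely many free generators were obtained in \cite[Theorem 1.8]{BEP} for three classes of symbols with $|\Phi(0)|=1$, following earlier work in \cite{BP} and \cite[Section 6]{B}. None of these classes contains a multiple of an exponential, so all three are covered by the next theorem. Its proof needs no further estimate.

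\begin{theorem}\label{T:free}
Let $\Phi$ be entire of exponential type with $|\Phi(0)|=1$, and not a multiple of an exponential. Then for the generic sequence $(f_i)\in H(\C)^\N$, the algebra generated by the $f_i$ is dense, is free on these generators, and is a hypercyclic algebra for $\Phi(D)$.
\end{theorem}

Section~\ref{S:main} contains the proofs of Theorems~\ref{T:main} and~\ref{T:BEP}, and Section~\ref{S:free} that of Theorem~\ref{T:free}. No result from the papers discussed above is assumed.

\subsection{Notation and preliminaries}
We put $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. For $v,w\in\C$, the segment joining them is $[v,w]$, and $(v,w]=[v,w]\setminus\{v\}$. A property is \emph{generic} in a complete metric space if it holds on a dense $G_\delta$ set. By Baire's theorem, a countable conjunction of generic properties is generic.

An entire function $\Phi$ is of \emph{exponential type} if $\Phi(z)=O(e^{\tau|z|})$ for some $\tau>0$, and of \emph{subexponential growth} if this holds for every $\tau>0$. If $\Phi(z)=\sum_k a_kz^k$ is of exponential type, then $T=\Phi(D)=\sum_k a_kD^k$ is a continuous operator on $H(\C)$. The functions $e_\lambda(z)=e^{\lambda z}$ satisfy
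\begin{equation}\label{eq:eigen}
Te_\lambda=\Phi(\lambda)e_\lambda,\qquad e_\lambda e_\mu=e_{\lambda+\mu},
\end{equation}
and it is well known (see \cite{GS}) that
\begin{equation}\label{eq:dense}
\spn\{e_\lambda:\lambda\in\Lambda\}\text{ is dense if $\Lambda$ has an accumulation point in $\C$.}
\end{equation}
Indeed, if a continuous linear functional $L$ vanishes on this span, then the entire function $\lambda\mapsto L(e_\lambda)=\sum_k L(z^k)\lambda^k/k!$ vanishes identically. So $L=0$, and the Hahn--Banach theorem applies.

\section{Proofs of Theorem~\ref{T:main} and Theorem~\ref{T:BEP}}\label{S:main}

We begin with the Baire argument of Bayart and Matheron \cite[Chapter 8]{BM}, stated so that it also serves for several generators, as in \cite{BP}.

\begin{lemma}\label{L:baire}
Let $Y$ be a complete metric space and let $F_0,\dots,F_q:Y\to H(\C)$ be continuous, where $q\ge0$. Suppose that for a dense set of pairs $(A,B)\in Y\times H(\C)$ there is a sequence $y_n\to A$ with
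\[
T^nF_0(y_n)\to B\qquad\text{and}\qquad T^nF_j(y_n)\to0\quad(1\le j\le q).
\]
Then for the generic $y\in Y$, every linear combination $\sum_{j=0}^q\gamma_jF_j(y)$ with $\gamma_0\ne0$ is hypercyclic for $T$.
\end{lemma}

\begin{proof}
Let $V$ and $W$ run through a countable base of non-empty open sets of $H(\C)$, with $0\in W$. The sets
\[
\bigcup_{n\in\N}\{y\in Y:\ T^nF_0(y)\in V,\ \ T^nF_j(y)\in W\ (1\le j\le q)\}
\]
are open, and by hypothesis they are dense. Let $y$ belong to all of them, and let $g\in H(\C)$. Letting $V$ shrink to $g/\gamma_0$ and $W$ to $0$, we find integers $n_l$ such that $T^{n_l}\sum_j\gamma_jF_j(y)\to g$.
\end{proof}

The next lemma contains all that we need to know about the symbol.

\begin{lemma}\label{L:segments}
Let $\Phi$ be entire with $|\Phi(0)|=1$, and not a multiple of an exponential. For each $m\in\N$ there are non-zero $v,w\in\C$ such that
\begin{enumerate}
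\item[(i)] $|\Phi|<1$ on $[v,2mv]+[0,w]$;
\item[(ii)] $\log|\Phi|$ is strictly convex on $[0,w]$ and positive on $(0,w]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Near the origin write $\Phi=\Phi(0)e^h$ with $h$ holomorphic and $h(0)=0$, so that $\log|\Phi|=\re h$. By the identity theorem $h$ is not linear. Hence
\[
h(z)=h_1z+h_kz^k+O(z^{k+1})\qquad\text{with } k\ge2,\ h_k\ne0,
\]
where $h_1$ may be zero.

Let $h_\ell z^\ell$ be the first non-zero term of $h$, and choose $\zeta$ with $h_\ell\zeta^\ell=-1$. Then $\re h(t\zeta)=-t^\ell+O(t^{\ell+1})<0$ for small $t>0$. Fix a positive multiple $v$ of $\zeta$ so small that $|\Phi|<1$ on $[v,2mv]$. This segment is compact, so (i) holds for every sufficiently small $w$.

Since $k\ge2$, the $k$ solutions of $h_k\omega^k=1$ add up to zero. One of them therefore satisfies $\re(h_1\omega)\ge0$. For this $\omega$, the function $g(t)=\re h(t\omega)$ has $g(0)=0$, $g'(0)\ge0$, and
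\[
g''(t)=k(k-1)t^{k-2}+O(t^{k-1})>0\qquad\text{for small } t>0.
\]
So for every small $\delta>0$, the function $g$ is strictly convex and strictly increasing on $[0,\delta]$. Take $w=\delta\omega$, with $\delta$ small enough for (i) to hold as well.
\end{proof}

We now carry out the only estimate of the paper.

\begin{lemma}\label{L:limits}
Let $\Phi$ be as in Lemma~\ref{L:segments} and of exponential type, let $T=\Phi(D)$, and let $m\in\N$. There are dense sets $\mathcal A,\mathcal B\subset H(\C)$ with the following property. For each $B\in\mathcal B$ there is a sequence $R_n\to0$ in $H(\C)$ such that
\begin{equation}\label{eq:limits}
\lim_{n\to\infty}T^n(A_1\cdots A_s\,R_n^d)=
\begin{cases}B&\text{if } d=m,\\ 0&\text{if } d<m,\end{cases}
\end{equation}
whenever $s,d\in\N_0$, $1\le s+d\le m$ and $A_1,\dots,A_s\in\mathcal A$.
\end{lemma}

\begin{proof}
Take $v,w$ satisfying (i) and (ii) of Lemma~\ref{L:segments}. By \eqref{eq:dense}, the spaces
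\[
\mathcal A=\spn\{e_\lambda:\lambda\in[v,2v]\},\qquad
\mathcal B=\spn\{e_\lambda:\lambda\in(0,w]\}
\]
are dense. Given $B=\sum_{j=1}^pb_je_{\lambda_j}$ with distinct $\lambda_j\in(0,w]$, put
\[
R_n=\sum_{j=1}^pc_{j,n}\,e_{\lambda_j/m},\qquad\text{where } c_{j,n}^m=b_j\Phi(\lambda_j)^{-n}.
\]
Any choice of $m$-th roots will do. By (ii) we have $|\Phi(\lambda_j)|>1$, so $c_{j,n}\to0$ and $R_n\to0$.

Suppose first that $s\ge1$, so that $d<m$. Then $A_1\cdots A_sR_n^d$ is a linear combination of finitely many exponentials $e_\mu$ that do not depend on $n$, with coefficients bounded in $n$. Each $\mu$ lies in $[sv,2sv]+[0,w]\subset[v,2mv]+[0,w]$. By (i), $T^ne_\mu=\Phi(\mu)^ne_\mu\to0$, and \eqref{eq:limits} follows.

Suppose now that $s=0$, so that $1\le d\le m$. Then $T^n(R_n^d)$ is the sum, over all $(j_1,\dots,j_d)\in\{1,\dots,p\}^d$, of the terms
\[
c_{j_1,n}\cdots c_{j_d,n}\,\Phi(\mu)^n\,e_\mu,\qquad \mu=\frac{\lambda_{j_1}+\dots+\lambda_{j_d}}m .
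\]
With $u=\log|\Phi|$, the coefficient in such a term has modulus
\[
|b_{j_1}\cdots b_{j_d}|^{1/m}\exp\left(n\left[u(\mu)-\frac{u(\lambda_{j_1})+\dots+u(\lambda_{j_d})}m\right]\right).
\]
Here $\mu$ is the average of the $m$ points $\lambda_{j_1},\dots,\lambda_{j_d},0,\dots,0$ of $[0,w]$, and $u(0)=0$. By strict convexity the bracket is negative, and the term tends to zero, unless these $m$ points coincide. As the $\lambda_j$ are distinct and non-zero, that happens only when $d=m$ and $j_1=\dots=j_m$. These remaining terms add up to $\sum_jc_{j,n}^m\Phi(\lambda_j)^ne_{\lambda_j}=B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Suppose that $\Phi$ is not a multiple of an exponential. Fix $m\in\N$, and take $A\in\mathcal A$, $B\in\mathcal B$ and $(R_n)$ as in Lemma~\ref{L:limits}. Then $y_n=A+R_n\to A$, and the binomial formula and \eqref{eq:limits} give
\[
T^n(y_n^m)\to B\qquad\text{and}\qquad T^n(y_n^j)\to0\quad(1\le j<m).
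\]
Apply Lemma~\ref{L:baire} with $Y=H(\C)$, $F_0(f)=f^m$ and $F_j(f)=f^j$ for $1\le j<m$. It shows that for the generic $f$, the function $P(f)$ is hypercyclic for every polynomial $P$ of degree $m$ with $P(0)=0$. The generic $f$ has this property for all $m$ at once, and so it generates a hypercyclic algebra.

For the converse we recall the obstruction found in \cite{ACPS}. If $\Phi(z)=ce^{az}$ and $f\ne0$, then all zeros of $T^n(f^2)=c^nf(\cdot+na)^2$ have even multiplicity. By Rouch\'e's theorem, the inequality $|T^n(f^2)(z)-z|<1$ cannot hold on the whole unit circle. Thus $f^2$ is non-zero and not hypercyclic, and no hypercyclic algebra contains $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:BEP}]
A non-constant multiple of an exponential has no zeros and is not of subexponential growth. So in cases (a), (b)2 and (b)3 the symbol is not a multiple of an exponential. In case (b)1 it is one, by Hadamard's theorem that a zero-free entire function of order at most one has the form $e^{az+b}$ \cite[Theorem 2.7.1]{Boas}. Theorem~\ref{T:main} now gives all the assertions.
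\end{proof}

\section{Proof of Theorem~\ref{T:free}}\label{S:free}

As in \cite{BP} and \cite{BEP}, we single out one monomial by means of a linear form that is injective on a finite set of exponents. We use this form to perturb all the generators by powers of the same function $R_n$. This is Kronecker's classical substitution, and it brings us back to Lemma~\ref{L:limits}.

\begin{proof}[Proof of Theorem~\ref{T:free}]
Let $N\in\N$ and let $S\subset\N_0^N\setminus\{0\}$ be finite and non-empty. For $f\in H(\C)^\N$ and $\alpha\in S$ write $f^\alpha=f_1^{\alpha_1}\cdots f_N^{\alpha_N}$. Choose an integer $M$ larger than all coordinates of all elements of $S$, and put
\[
k_i=M^{i-1},\qquad \kappa(\alpha)=k_1\alpha_1+\dots+k_N\alpha_N .
\]
By uniqueness of expansions in base $M$, the map $\kappa:S\to\N$ is injective. So it attains its maximum $m$ at a single $\beta\in S$.

Apply Lemma~\ref{L:limits} with this $m$. Take $A=(A_i)\in\mathcal A^\N$, $B\in\mathcal B$ and the corresponding sequence $(R_n)$. Such pairs $(A,B)$ are dense in $H(\C)^\N\times H(\C)$, and
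\[
y_n=(A_1+R_n^{k_1},\ \dots,\ A_N+R_n^{k_N},\ A_{N+1},\ A_{N+2},\ \dots)\longrightarrow A.
\]
For $\alpha\in S$, multiplying out shows that $y_n^\alpha$ is the sum of $R_n^{\kappa(\alpha)}$ and of finitely many terms $A_{i_1}\cdots A_{i_s}R_n^d$, in which $s\ge1$ and
\[
s+d\le k_{i_1}+\dots+k_{i_s}+d=\kappa(\alpha)\le m.
\]
By \eqref{eq:limits}, $T^n(y_n^\beta)\to B$, while $T^n(y_n^\alpha)\to0$ for $\alpha\in S\setminus\{\beta\}$. We apply Lemma~\ref{L:baire} on $Y=H(\C)^\N$ to the maps $f\mapsto f^\alpha$, $\alpha\in S$, with $F_0(f)=f^\beta$. For the generic $f$, every sum $\sum_{\alpha\in S}\gamma_\alpha f^\alpha$ with all $\gamma_\alpha\ne0$ is then hypercyclic.

There are only countably many pairs $(N,S)$. Hence for the generic $f$, the function $P(f_1,\dots,f_N)$ is hypercyclic for every $N$ and every non-zero polynomial $P$ without constant term. In particular it is not zero, so the $f_i$ are free generators of a hypercyclic algebra.

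Finally, for each non-empty open $V\subset H(\C)$, the sequences having a term in $V$ form a dense open subset of $H(\C)^\N$. Letting $V$ run through a countable base, we see that for the generic $f$ the set $\{f_i:i\in\N\}$ is itself dense.
\end{proof}

\begin{remark}
The exponential type of $\Phi$ served only to define $T$, and the exponentials entered the construction only through \eqref{eq:eigen} and \eqref{eq:dense}. So let $T$ be an operator on a non-zero separable commutative complex $F$-algebra $X$. Suppose that some family $(e_\lambda)_{\lambda\in\C}$ in $X$ satisfies \eqref{eq:eigen} and \eqref{eq:dense}, where $\Phi$ is entire, $|\Phi(0)|=1$, and $\Phi$ is not a multiple of an exponential. The same proof gives the conclusion of Theorem~\ref{T:free} for $T$ on $X$. This contains the eigenvalue criteria \cite[Theorems 4.2 and 4.4]{BEP}, since condition (d) in each of them excludes multiples of exponentials.
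\end{remark}

\end{document}
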